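\documentclass[a4paper,english,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\Br}{\operatorname{Br}}
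\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\wt}{\widetilde}

\title{Character tables and centers of defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}\noindent
Let $D$ be a defect group of a $p$-block of a finite group $G$. Sambale has shown that the exponent of $\Z(D)$ can be recovered from the character table of $G$. We prove that the table determines the group $\Z(D)$ up to a direct factor of exponent at most $p^2$. More precisely, it determines which cyclic groups are direct factors of $\Z(D)$, and the multiplicity of each such factor of order at least $p^3$. No hypothesis on $G$, $p$ or $D$ is needed, and the same invariants are preserved by perfect isometries. We also recover the orbit lengths of the inertial quotient on the group of $p^2$-th powers in $\Z(D)$.
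\end{abstract}

\section{Introduction}

Problem~12 on Brauer's list~\cite{Brauer} asks what the character table $X(G)$ of a finite group $G$ reveals about a Sylow $p$-subgroup $P$. This note is concerned with the center of $P$ and, more generally, with the center of a defect group. In the Sylow case, the following information is known to be contained in $X(G)$:
\begin{enumerate}[(1)]
\item\label{expP} the exponent of $\Z(P)$ (see \cite[Corollary~3.12]{Navarro2}).
\item whether $P=\Z(P)$, and if so, the isomorphism type of $P$ (Kimmerle--Sandling~\cite{KS}).
\item whether $|P:\Z(P)|=p^2$ (Navarro--Sambale~\cite[Theorem~B]{NS}).
\end{enumerate}
The corresponding problem for $|\Z(P)|$ is raised in \cite{NS} and is regarded there as very difficult. One can see which conjugacy classes of $G$ meet $\Z(P)$, but it is not clear how to count the elements in these intersections.

Sambale~\cite[Theorem~2]{Sambale} extended \eqref{expP} to an arbitrary $p$-block $B$ of $G$: if $D$ is a defect group of $B$, then $X(G)$ determines $\exp(\Z(D))$. He also showed that $X(G)$ determines the isomorphism type of $D$ when $D$ is known to be abelian of order at most $p^5$. The exponent is the order of the largest cyclic direct factor of $\Z(D)$. Our main result recovers the orders of all cyclic direct factors, and all multiplicities except the first two. As usual, we say that $X(G)$ \emph{determines} an invariant of $B$ if this invariant agrees for $B$ and $\wt B$ whenever $\wt G$ is a group with the same character table as $G$ and $\wt B$ is the block of $\wt G$ given by the same rows as $B$.

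\begin{Thm}\label{main}
Let $B$ be a $p$-block of a finite group $G$ with defect group $D$, and write
\[\Z(D)\cong C_p^{r_1}\times C_{p^2}^{r_2}\times C_{p^3}^{r_3}\times\ldots.\]
Then the character table of $G$ determines the numbers
\begin{equation}\label{inv}
\boxed{\min\{r_1,1\},\quad \min\{r_2,2\},\quad r_3,\quad r_4,\quad r_5,\quad\ldots}
\end{equation}
In particular, it determines $\Z(D)$ up to a direct factor of exponent at most $p^2$.
\end{Thm}

Since $\exp(\Z(D))$ is the largest $p^i$ with $r_i>0$ (for $D\ne1$), this contains \cite[Theorem~2]{Sambale}. As far as we know, Theorem~\ref{main} is new even for Sylow subgroups. It has the following immediate consequence.

\begin{Cor}\label{cor}
Let $U$ be an abelian $p$-group which has no direct factor isomorphic to $C_p$ or to $C_{p^2}\times C_{p^2}$. Then for every $p$-block of a finite group $G$ with defect group $D$, the character table of $G$ determines whether $\Z(D)\cong U$. This applies for instance to every cyclic $p$-group $U$ of order at least $p^2$.
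\end{Cor}

The proof uses much less than the whole character table, and we obtain Theorem~\ref{main} together with the following statement about perfect isometries in the sense of Broué~\cite{Broueiso}.

\begin{Thm}\label{perfect}
Perfectly isometric $p$-blocks have the same invariants \eqref{inv}.
\end{Thm}

For an abelian $p$-group $Z$ we put $\mho_i(Z):=\{z^{p^i}:z\in Z\}$ and $\Omega_i(Z):=\{z\in Z:z^{p^i}=1\}$. Theorem~\ref{main} gives the isomorphism type of $\mho_2(\Z(D))$. On this subgroup we can also solve the counting problem mentioned above.

\begin{Thm}\label{orbits}
Let $B$ be a $p$-block of a finite group $G$ with defect group $D$ and inertial quotient $E$. Then the character table of $G$ determines the lengths of the $E$-orbits on $\mho_2(\Z(D))$, with multiplicities. If $r_1=r_2=r_3=0$, it determines $|E:\C_E(\Z(D))|$.
\end{Thm}

Our starting point is the idea from \cite[Proposition~5]{Sambale} that major subsections are detected by the largest elementary divisor of a Gram matrix built from $X(G)$. We show that $X(G)$ determines not only their number, but also the algebra of $E$-fixed points in the modular group algebra of $\Z(D)$, together with its basis of orbit sums up to scalars. That this algebra is a quotient of $\Z(B)$ is due to Broué~\cite[Proposition~(III)1.1]{Brouecoef}, and Otokita~\cite{Otokita} has bounded its Loewy length in terms of $\exp(\Z(D))$. To find the orbit sums we borrow the notion of indecomposable lattice vectors from Eichler~\cite{Eichler} and Kneser~\cite{Kneser}. The multiplicities $r_i$ are then obtained by counting orbits. Here we use the theorem of Halasi--Podoski~\cite{HP} on bases of coprime linear groups, which depends on the classification of finite simple groups. For solvable $E$ the earlier results of Dolfi~\cite{Dolfi} and Vdovin~\cite{Vdovin} suffice.

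We have not been able to decide whether $X(G)$ determines $r_1$ and $r_2$ in general. In the last section we treat some special cases and show that the fixed point algebra alone cannot answer this question.

\section{Proofs}

The facts from block theory which we use without proof can be found in \cite{Navarro}. Let $n$ be a multiple of $p$ and of the orders of all groups under consideration. We fix a complete discrete valuation ring $\OO$ whose field of fractions $K$ contains the $n$-th cyclotomic field, and whose residue field $F:=\OO/\J(\OO)$ is algebraically closed of characteristic $p$. Let $\zeta$ be a root of unity whose order is the $p$-part of $n$, and let $R:=\ZZ[\zeta]$. Only one prime ideal of $R$ lies over $p$. Therefore
\begin{equation}\label{oneprime}
R[1/p]\cap\OO=R.
\end{equation}
For a subset $S$ of a group, $S^+$ denotes the sum of its elements in the group algebra.

For class functions $f,f'$ on a finite group $H$ we set
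\[[f,f']:=\frac{1}{|H|}\sum_{h\in H}f(h)f'(h^{-1}),\qquad f^\circ:=\sum_{h\in H}f(h^{-1})h\in\Z(KH).\]
The usual hermitian inner product of complex class functions is written $\langle f,f'\rangle$. The central character of $\psi\in\Irr(H)$ satisfies
\begin{equation}\label{omega}
\omega_\psi(f^\circ)=\frac{|H|}{\psi(1)}[f,\psi].
\end{equation}
If $\psi$ lies in the block $b$, then the reduction of $\omega_\psi$ modulo $\J(\OO)$ is denoted by $\lambda_b\colon\Z(\OO H)\to F$. Brauer characters are extended by $0$ to the $p$-singular elements. For $\phi\in\IBr(H)\setminus\IBr(b)$ we have $[\phi,\psi]=0$, and so $\lambda_b(\phi^\circ)=0$.

Now let $B$ be a block of $G$ with defect group $D$ of order $p^d$, and put $Z:=\Z(D)$. Let $b_D$ be a block of $\C_G(D)$ such that $(D,b_D)$ is a maximal $B$-subpair. Then $b_D$ has defect group $Z$, and the inertial quotient $E:=\N_G(D,b_D)/D\C_G(D)$ is a $p'$-group acting on $Z$. We write
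\[A:=(FZ)^E\]
for the algebra of fixed points. It has a basis consisting of the \emph{orbit sums} $\sigma(z):=(z^E)^+$ where $z\in Z$.

A $B$-\emph{subsection} is a pair $(x,b)$ such that $x\in G$ is a $p$-element and $b$ is a block of $\C_G(x)$ with $b^G=B$. The defect of $b$ is at most $d$, and $(x,b)$ is \emph{major} if equality holds. For $w\in Z$ let $b_w:=b_D^{\C_G(w)}$. Then $(w,b_w)$ is major, and every major $B$-subsection is conjugate to one of these. Moreover, $(w,b_w)$ and $(w',b_{w'})$ are conjugate in $G$ if and only if $w'\in w^E$ (see \cite[Problems~9.6 and 9.7]{Navarro}).

We attach two lattices to $B$:
\[M(B):=\{f\in K\Irr(B):f(G)\subseteq\OO\},\qquad \Lambda(B):=M(B)\cap R[1/p]\Irr(B).\]
For $\chi\in\Irr(B)$, the element $\chi^\circ$ is $|G|/\chi(1)$ times the primitive idempotent of $\Z(KG)$ belonging to $\chi$. Hence $f\mapsto f^\circ$ maps $M(B)$ bijectively onto the center $\Z(B)$ of the block algebra over $\OO$. We make $M(B)$ into an $\OO$-algebra by setting $(f\star f')^\circ:=f^\circ f'^\circ$.

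Let $x\in G$ be a $p$-element. For a class function $f$ on $G$, we define a class function $f_x$ on $\C_G(x)$ by $f_x(s):=f(xs)$ if $s$ is $p$-regular and $f_x(s):=0$ otherwise. For $\phi\in\IBr(\C_G(x))$, let $\phi^{(x)}$ be the class function on $G$ which vanishes outside the $p$-section of $x$ and satisfies $(\phi^{(x)})_x=\phi$. For a $B$-subsection $(x,b)$, let $M_{(x,b)}$ and $\Lambda_{(x,b)}$ be the spans of $\{\phi^{(x)}:\phi\in\IBr(b)\}$ over $\OO$ and over $R$ respectively. They depend only on the conjugacy class of $(x,b)$.

\begin{Lem}\label{lattice}
Let $\mathcal S$ be a set of representatives for the conjugacy classes of $B$-subsections. Then
\[M(B)=\bigoplus_{(x,b)\in\mathcal S}M_{(x,b)},\qquad \Lambda(B)=\bigoplus_{(x,b)\in\mathcal S}\Lambda_{(x,b)},\]
and the second sum is orthogonal with respect to $\langle\,,\rangle$.
\end{Lem}
\begin{proof}
Let $\mathcal X$ be a set of representatives for the conjugacy classes of $p$-elements of $G$. We may assume that $\mathcal S$ consists of all $B$-subsections $(x,b)$ with $x\in\mathcal X$. Brauer character tables are invertible over $\OO$ (see \cite[Theorem~1.19 and Lemma~2.4]{Navarro}). Hence the functions $\phi^{(x)}$ with $x\in\mathcal X$ and $\phi\in\IBr(\C_G(x))$ form an $\OO$-basis of the module of all $\OO$-valued class functions on $G$. By Brauer's second main theorem,
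\[\chi=\sum_{(x,b)\in\mathcal S}\ \sum_{\phi\in\IBr(b)}d^x_{\chi\phi}\,\phi^{(x)}\qquad(\chi\in\Irr(B)).\]
The generalized decomposition matrix $Q=(d^x_{\chi\phi})$ is a square matrix over $R$, and $Q^{\mathrm t}\overline Q$ is the direct sum of the Cartan matrices of the blocks $b$ (see \cite[Theorem~5.12 and Lemma~5.13]{Navarro}). The determinant of a Cartan matrix is a power of $p$, so $Q$ is invertible over $R[1/p]$. Thus the $\phi^{(x)}$ which occur above form a basis of $R[1/p]\Irr(B)$ over $R[1/p]$ and of $K\Irr(B)$ over $K$. A $K$-linear combination of them lies in $M(B)$ if and only if its coefficients lie in $\OO$. In view of \eqref{oneprime}, both decompositions follow.

Functions supported on different $p$-sections are orthogonal. For $\phi,\phi'\in\IBr(\C_G(x))$, the number $\langle\phi^{(x)},\phi'^{(x)}\rangle=\langle\phi,\phi'\rangle$ is an entry of the inverse Cartan matrix of $\C_G(x)$. It vanishes if $\phi$ and $\phi'$ lie in different blocks.
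\end{proof}

Next we describe Broué's quotient of $\Z(B)$ in a form which is adapted to these decompositions. We define an $\OO$-linear map
\[\tau\colon M(B)\to A,\qquad f\mapsto\sum_{w\in Z}\lambda_{b_w}(f_w^\circ)\,w^{-1}.\]
The sum is $E$-invariant, because $(w,b_w)^g=(w^g,b_{w^g})$ for $g\in\N_G(D,b_D)$. For $f\in M(B)$, let $[f,M(B)]$ be the $\OO$-submodule of $K$ formed by the numbers $[f,f']$ with $f'\in M(B)$. Let $[M(B),M(B)]$ be the sum of these submodules.

\begin{Lem}\label{tau}\hfill
\begin{enumerate}[(i)]
\item If $(x,b)$ is not major, then $\tau(M_{(x,b)})=0$. For $w\in Z$ we have $\tau(M_{(w,b_w)})=F\sigma(w^{-1})$.
\item The map $\tau$ is an epimorphism of $\OO$-algebras.
\item $\Ker(\tau)=\{f\in M(B):[f,M(B)]\ne[M(B),M(B)]\}$.
\end{enumerate}
\end{Lem}
\begin{proof}\hfill
\begin{enumerate}[(i)]
\item Let $f\in M_{(x,b)}$ and $w\in Z$. If $w$ is not conjugate to $x$, then $f_w=0$. If $w=x^g$, then $f_w$ is an $\OO$-linear combination of $\IBr(b^g)$, and $\lambda_{b_w}(f_w^\circ)=0$ unless $b_w=b^g$. So the coefficient of $w^{-1}$ in $\tau(f)$ vanishes unless $(w,b_w)$ is conjugate to $(x,b)$. This proves the first claim and the inclusion $\tau(M_{(w,b_w)})\subseteq F\sigma(w^{-1})$.

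Now consider $h:=\sum_{\psi\in\Irr(b_w)}\psi(1)\psi/|\C_G(w)|$. Then $h^\circ$ is the block idempotent of $b_w$. Thus $h$ takes values in $\OO$ and vanishes on the $p$-singular elements. Consequently, $h$ is an $\OO$-linear combination of $\IBr(b_w)$, i.\,e. $h=f_w$ for some $f\in M_{(w,b_w)}$. Since $\lambda_{b_w}(h^\circ)=1$, we obtain $\tau(f)=\sigma(w^{-1})$.

\item By (i), $\tau$ is surjective. Let $C:=\C_G(D)$, and let $e\in\OO C$ be the block idempotent of $b_D$. The defect group $Z$ of $b_D$ is central in $C$. By \cite[Theorem~9.12]{Navarro}, there exists $\theta\in\Irr(b_D)$ such that the irreducible characters of $b_D$ are the functions
\[g\mapsto\begin{cases}\nu(g_p)\theta(g_{p'})&\text{if }g_p\in Z,\\0&\text{otherwise}\end{cases}\]
where $\nu\in\Irr(Z)$. Let $L$ be a conjugacy class of $C$. It follows that $L^+e=0$ if the $p$-parts of the elements of $L$ lie outside $Z$, and that $L^+e=\omega_\theta(L^+)e$ if $L$ is $p$-regular. Let $\overline e$ be the image of $e$ in $FC$, and let $\Br_D$ be the Brauer homomorphism. For $w\in Z$, the part of $\Br_D(f^\circ)$ which is supported on the elements with $p$-part $w^{-1}$ equals $w^{-1}\Br_D(f_w^\circ)$. By the definition of block induction, $\lambda_{b_w}$ is the composite of $\Br_D$ with the central character of $b_D$. Therefore
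\[\Br_D(f^\circ)\overline e=\sum_{w\in Z}w^{-1}\Br_D(f_w^\circ)\overline e=\sum_{w\in Z}\lambda_{b_w}(f_w^\circ)w^{-1}\overline e=\tau(f)\overline e.\]
The left hand side is multiplicative in $f$. Moreover, the map $FZ\to FC\overline e$, $a\mapsto a\overline e$ is injective, because $FC\overline e$ is a non-zero free $FZ$-module. Hence $\tau$ is multiplicative.

\item If $(x,b)$ is a $B$-subsection, so is $(x^{-1},b)$, and $[f,\phi^{(x^{-1})}]=[f_x,\phi]$ for $\phi\in\IBr(b)$. The restrictions of the characters in $\Irr(b)$ to the $p$-regular elements have the same $\ZZ$-span as $\IBr(b)$. By Lemma~\ref{lattice} and \eqref{omega}, the $\OO$-module $p^d[f,M(B)]$ is therefore generated by the numbers
\[p^d[f_x,\psi]=\frac{p^d\psi(1)}{|\C_G(x)|}\,\omega_\psi(f_x^\circ),\]
where $(x,b)$ runs through the $B$-subsections and $\psi\in\Irr(b)$. Both factors on the right lie in $\OO$. The first one is a unit if and only if $(x,b)$ is major and $\psi$ has height $0$. The second one is a unit if and only if $\lambda_b(f_x^\circ)\ne0$. Hence $p^d[f,M(B)]\subseteq\OO$, with equality if and only if $\tau(f)\ne0$. As $\tau\ne0$, it follows that $p^d[M(B),M(B)]=\OO$, and the claim holds.\qedhere
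\end{enumerate}
\end{proof}

Different $E$-orbits on $Z$ may lie in the same conjugacy class of $G$. Thus the columns of $X(G)$ do not separate the orbit sums directly. We use positivity instead. Following \cite{Eichler,Kneser}, we call $0\ne f\in\Lambda(B)$ \emph{indecomposable} if $f$ is not the sum of two non-zero elements of $\Lambda(B)$ which are orthogonal with respect to $\langle\,,\rangle$.

\begin{Lem}\label{lines}
The lines $F\sigma(z)$ with $z\in Z$ are precisely the lines $F\tau(f)$ where $f\in\Lambda(B)$ is indecomposable and $\tau(f)\ne0$.
\end{Lem}
\begin{proof}
By Lemma~\ref{lattice}, an indecomposable element $f$ lies in a single $\Lambda_{(x,b)}$. By Lemma~\ref{tau}(i), $\tau(f)$ is a multiple of an orbit sum.

For $f=\sum a_\chi\chi\in\Lambda(B)$, let $t(f)$ be the trace of $\langle f,f\rangle=\sum a_\chi\overline{a_\chi}$ from $\QQ(\zeta)$ to $\QQ$. Then $t(f)>0$ for $f\ne0$, and $t$ is additive on orthogonal sums. The values of $f$ are algebraic integers by Lemma~\ref{lattice}, so $|G|t(f)\in\ZZ$. By induction on $|G|t(f)$, every element of $\Lambda(B)$ is a sum of indecomposable elements. Since $\Lambda(B)$ spans $M(B)$ over $\OO$, the images of the indecomposable elements span $A$. Hence every line $F\sigma(z)$ occurs.
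\end{proof}

From now on let $\wt B$ be a block of a second group $\wt G$. The objects attached to $\wt B$ carry a tilde. Let $I\colon\ZZ\Irr(B)\to\ZZ\Irr(\wt B)$ be a bijective isometry, extended $K$-linearly. We call $I$ \emph{integral} if $I(M(B))=M(\wt B)$. Perfect isometries are integral by \cite[Proposition~4.1]{Broueiso}. An identification of the character tables of $G$ and $\wt G$ which takes $B$ to $\wt B$ also gives an integral isometry, since in this case $f$ and $I(f)$ have the same values.

\begin{Prop}\label{transfer}
Let $I$ be an integral isometry from $B$ to $\wt B$. Then there exist an isomorphism of $F$-algebras $\alpha\colon A\to\wt A$ and an $F$-linear bijection $\mu\colon A\to\wt A$ such that
\begin{enumerate}[(i)]
\item $\mu(aa')=\alpha(a)\mu(a')$ for all $a,a'\in A$,
\item $\mu$ maps every orbit sum to a multiple of an orbit sum.
\end{enumerate}
If $I$ comes from an identification of character tables, then $\mu=\alpha$.
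\end{Prop}
\begin{proof}
The isometry $I$ is given by a bijection $\Irr(B)\to\Irr(\wt B)$ with signs. Hence it respects the forms $[\,,]$ and $\langle\,,\rangle$, and it maps $\Lambda(B)$ onto $\Lambda(\wt B)$. By Lemma~\ref{tau}(iii), $I(\Ker(\tau))=\Ker(\wt\tau)$. So there is an $F$-linear bijection $\mu$ with $\mu\circ\tau=\wt\tau\circ I$. Now (ii) follows from Lemma~\ref{lines}.

Consider the $K$-linear endomorphisms of $K\Irr(B)$ which have every $\chi\in\Irr(B)$ as an eigenvector and which map $M(B)$ into itself. Under $f\mapsto f^\circ$ they become the multiplications by those elements $c\in K\Z(B)$ which satisfy $c\Z(B)\subseteq\Z(B)$, that is, $c\in\Z(B)$. In other words, they are the maps $f'\mapsto f\star f'$ with $f\in M(B)$. Conjugation by $I$ carries this set of endomorphisms onto the corresponding set for $\wt B$. By Lemma~\ref{tau}(ii), conjugation by $\mu$ then carries the multiplication operators of $A$ onto those of $\wt A$. This defines an isomorphism $\alpha$ satisfying (i).

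Finally, the identity element of $M(B)$ is $\sum_{\chi\in\Irr(B)}\chi(1)\chi/|G|$. If $I$ comes from an identification of character tables, it preserves this element. Then $\mu(1)=1$ and $\mu=\alpha$.
\end{proof}

For the principal block, the algebra $A$ can be written down at once. The conjugacy classes of $p$-elements which have size prime to $p$ meet $\C_G(P)$ precisely in the $E$-orbits on $\Z(P)$. Applying $\Br_P$, we see that the structure constants of $A$ are the class multiplication constants of these classes modulo $p$.

In the situation of Proposition~\ref{transfer}, the map $\mu$ induces a bijection $T\mapsto\wt T$ from the $E$-orbits on $Z$ to the $\wt E$-orbits on $\wt Z$. If $Y\le Z$ is $E$-invariant, we call two orbits \emph{$Y$-equivalent} if they have the same image in $Z/Y$. Stabilizers in $E$ are denoted by subscripts.

\begin{Lem}\label{equiv}
Let $i,j\ge0$, $Y:=\Omega_j(\mho_i(Z))$ and $\wt Y:=\Omega_j(\mho_i(\wt Z))$. Then
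\[A_i:=\{a^{p^i}:a\in A\}=(F\mho_i(Z))^E.\]
Moreover, two orbits $T_1$ and $T_2$ are $Y$-equivalent if and only if $\wt T_1$ and $\wt T_2$ are $\wt Y$-equivalent.
\end{Lem}
\begin{proof}
We have $\sigma(z)^{p^i}=|E_{z^{p^i}}:E_z|\,\sigma(z^{p^i})$. The first claim follows, since $E$ is a $p'$-group and $F$ is perfect.

For $a\in F\mho_i(Z)$, each of the conditions $a^{p^j}=0$ and $aY^+=0$ says that the coefficients of $a$ sum to zero on every coset of $Y$. Hence
\[N:=\{a\in A_i:a^{p^j}=0\}=\Ann_{A_i}(Y^+A_i).\]
The coefficient of $1$ in $\sigma(z)\sigma(z')$ is $|z^E|\ne0$ if $z'\in(z^{-1})^E$, and it is $0$ otherwise. So $A_i$ is a commutative symmetric algebra, and each of its ideals is equal to its double annihilator. This gives $\Ann_{A_i}(N)=Y^+A_i$ and
\[\Ann_A(Y^+)=\Ann_A(\Ann_{A_i}(N)).\]
The right hand side is defined in terms of the ring $A$ alone. Thus $\alpha$ maps $\Ann_A(Y^+)$ onto $\Ann_{\wt A}(\wt Y^+)$. By Proposition~\ref{transfer}(i), $\mu$ and $\alpha$ have the same effect on ideals, so the same holds for $\mu$.

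Now $\Ann_A(Y^+)$ is the kernel of the natural map $A\to F[Z/Y]$. This map sends $\sigma(z)$ to the orbit sum of $zY$ multiplied by the non-zero scalar $|E_{zY}:E_z|$. Hence $T_1$ and $T_2$ are $Y$-equivalent if and only if $T_1^+$ and $T_2^+$ are linearly dependent modulo $\Ann_A(Y^+)$. This property is preserved by $\mu$ and by $\mu^{-1}$.
\end{proof}

It remains to extract the multiplicities $r_i$ from these equivalence relations. We need three standard facts on the action of a $p'$-group on an abelian $p$-group $U$ (see \cite[Chapter~5]{Gorenstein}). First, a coset of an invariant subgroup which is fixed by a subgroup $S$ of the acting group contains a fixed point of $S$. Second, an element which acts trivially on $U/\Phi(U)$ acts trivially on $U$. Third, $U$ is a direct product of invariant homocyclic subgroups. Accordingly, we fix a decomposition
\[Z=Z_1\times Z_2\times\ldots\]
into $E$-invariant subgroups $Z_i\cong C_{p^i}^{r_i}$.

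The theorem of Halasi--Podoski~\cite[Theorem~1.1]{HP} reads as follows: if $V$ is a finite vector space and $S\le\mathrm{GL}(V)$ has order prime to $|V|$, then there exist $x,y\in V$ with $S_x\cap S_y=1$. In a homocyclic group of exponent at least $p^2$, the two vectors can be merged into a single element.

\begin{Lem}\label{regular}
Let $E$ act on a group $U\cong C_{p^k}^r$ where $k\ge2$ and $r\ge0$. Then there exists $c\in U$ such that $E_c$ acts trivially on $U$.
\end{Lem}
\begin{proof}
Let $V:=U/\mho_1(U)$, and choose $x,y\in V$ such that $E_x\cap E_y=\C_E(V)$. Let $u\in U$ be a preimage of $x$ which is fixed by $E_x$, and let $v\in U$ be any preimage of $y$. Put $c:=uv^p$ and let $g\in E_c$. Then $g$ fixes the image $x$ of $c$ in $V$. Hence $g$ fixes $u$ and therefore also $v^p$. Since $k\ge2$, the $p$-th power map induces an $E$-isomorphism $V\to\mho_1(U)/\mho_2(U)$. Thus $g$ fixes $y$. It follows that $g\in\C_E(V)=\C_E(U)$.
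\end{proof}

For $i\ge0$ let $Y_i:=\Omega_1(\mho_i(Z))=\prod_{j>i}\Omega_1(Z_j)$. For $i\ge1$, the $E$-module $V_i:=Y_{i-1}/Y_i\cong\Omega_1(Z_i)$ has order $p^{r_i}$. Let $m_i$ be the largest number of $Y_i$-equivalence classes which are contained in a single $Y_{i-1}$-equivalence class.

\begin{Prop}\label{count}
For $i\ge1$, $m_i$ is the largest number of $E_c$-orbits on $V_i$, where $c$ runs through $Z/Y_{i-1}$. Moreover:
\begin{enumerate}[(i)]
\item $m_i\le p^{r_i}$, and $m_i=1$ if and only if $r_i=0$.
\item $m_2=p$ if and only if $r_2=1$.
\item $m_i=p^{r_i}$ for all $i\ge3$.
\end{enumerate}
\end{Prop}
\begin{proof}
We regard $c\in Z/Y_{i-1}$ as a coset of $V_i$ in $Z/Y_i$. The $E$-orbits on $Z/Y_i$ lying over the orbit of $c$ correspond to the $E_c$-orbits on this coset. The coset contains a fixed point of $E_c$, so it is isomorphic to $V_i$ as an $E_c$-set. This proves the first claim. Since $\{1\}$ is an orbit on $V_i$, (i) follows.

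Now let $i\ge2$. Then $Z/Y_{i-1}$ has the $E$-invariant direct factor $U:=Z_i/\Omega_1(Z_i)\cong C_{p^{i-1}}^{r_i}$. The $p^{i-1}$-th power map induces an $E$-isomorphism $U/\Phi(U)\to V_i$.

Suppose that $i=2$ and $r_2\ge1$. Then $U\cong V_2$, and we take $1\ne c\in U$. The group $E_c$ fixes each of the $p$ elements of $\langle c\rangle$. It therefore has exactly $p$ orbits on $V_2$ if $r_2=1$, and more than $p$ orbits if $r_2>1$. Together with (i), this yields (ii).

If $i\ge3$, then Lemma~\ref{regular} provides $c\in U$ such that $E_c$ acts trivially on $U$, and hence on $V_i$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{perfect}]
In both situations we have to compare two blocks $B$ and $\wt B$ which are related by an integral isometry. By Proposition~\ref{transfer} and Lemma~\ref{equiv}, we have $m_i=\wt m_i$ for all $i\ge1$. By Proposition~\ref{count}, the numbers $m_i$ determine the invariants \eqref{inv}.
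\end{proof}

\begin{proof}[Proof of Theorem~\ref{orbits}]
Let $\wt B$ correspond to $B$ under an identification of character tables, so that $\mu=\alpha$ in Proposition~\ref{transfer}. Let $Y:=\mho_2(Z)$ and $\wt Y:=\mho_2(\wt Z)$. By Theorem~\ref{main}, $|Y|=|\wt Y|$. By Lemma~\ref{equiv}, $\alpha$ maps $(FY)^E$ onto $(F\wt Y)^{\wt E}$. Thus an orbit $T$ lies in $Y$ if and only if $\wt T$ lies in $\wt Y$. It suffices to show that $|T|=|\wt T|$ in this case.

The subgroup $U:=\prod_{j\ge3}Z_j/\mho_2(Z_j)$ of $Z/Y$ is a direct power of $C_{p^2}$, and $U/\Phi(U)\cong Y/\Phi(Y)$ as $E$-modules. By Lemma~\ref{regular}, there is a coset $c=zY\in U$ such that $E_c$ acts trivially on $Y$. Since $E_c$ has a fixed point in $c$, it fixes every element of $c$. Hence the elements of $c$ lie in $|Y|$ distinct $E$-orbits, and all of them have stabilizer $E_c$. For an orbit $T\subseteq Y$ we obtain
\[\sigma(z)T^+=\sum_{t\in T}\sigma(zt),\]
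a sum of $|T|$ distinct orbit sums.

Choose $\wt z\in\wt Z$ such that $\alpha(\sigma(z))$ is a multiple of $\sigma(\wt z)$. By Lemma~\ref{equiv} (with $i=2$ and $j$ large), the elements of $\wt z\wt Y$ lie in $|Y|=|\wt Y|$ distinct $\wt E$-orbits. So the stabilizer of this coset fixes each of its elements. As above, $\sigma(\wt z)\wt T^+$ is a sum of $|\wt T|$ distinct orbit sums. Applying $\alpha$ to the displayed equation, we conclude that $|T|=|\wt T|$.

Finally, suppose that $r_1=r_2=r_3=0$. By Theorem~\ref{main}, the same holds for $\wt B$. The group $Y/\mho_2(Y)$ is a direct power of $C_{p^2}$, and its Frattini quotient is $E$-isomorphic to $Z/\Phi(Z)$. By Lemma~\ref{regular}, it has an element with stabilizer $\C_E(Z)$. Every preimage in $Y$ has the same stabilizer. Hence $|E:\C_E(Z)|$ is the largest orbit length on $Y$, and likewise for $\wt B$.
\end{proof}

\section{The direct factors of order \texorpdfstring{$p$ and $p^2$}{p and p\^{}2}}

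Theorem~\ref{main} falls short of a complete answer to the following question, which contains the problem on $|\Z(P)|$ from \cite{NS}.

\begin{Que}\label{que}
Does the character table of $G$ determine the isomorphism type of $\Z(D)$ for every block of $G$ with defect group $D$?
\end{Que}

Only $r_1$ and $r_2$ are in doubt. Our method gives more if the inertial quotients of both blocks are restricted. We keep the notation of the previous section.

\begin{Prop}\label{special}
Let $B$ and $\wt B$ be blocks which are perfectly isometric, or which correspond under an identification of character tables.
\begin{enumerate}[(i)]
\item If $E$ and $\wt E$ are abelian, then $\Z(D)$ and $\Z(\wt D)$ are isomorphic up to elementary abelian direct factors.
\item If $\C_E(\mho_2(Z))=\C_E(Z)$ and $\C_{\wt E}(\mho_2(\wt Z))=\C_{\wt E}(\wt Z)$, then $\Z(D)\cong\Z(\wt D)$.
\end{enumerate}
\end{Prop}
\begin{proof}
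We know that $m_i=\wt m_i$ for all $i\ge1$. By symmetry, it is enough to show that $m_2=p^{r_2}$ in case (i), and that $m_i=p^{r_i}$ for $i=1,2$ in case (ii).
\begin{enumerate}[(i)]
\item We decompose $Z_2/\Omega_1(Z_2)\cong V_2$ into simple $E$-modules and choose $c$ with a non-trivial component in each of them. Since $E$ is abelian, the fixed points of $E_c$ form a submodule. Hence $E_c$ acts trivially on $V_2$, and Proposition~\ref{count} applies.

\item As in the proof of Theorem~\ref{orbits}, there exists $z\in\prod_{j\ge3}Z_j$ such that the stabilizer of $z\mho_2(Z)$ acts trivially on $\mho_2(Z)$. By hypothesis, it acts trivially on $Z$. Let $i\in\{1,2\}$, and suppose that $g\in E$ fixes $zY_{i-1}$. Then $z^{-1}z^g\in\prod_{j\ge3}\Omega_1(Z_j)\le\mho_2(Z)$. Thus $g$ acts trivially on $Z$, and $m_i=p^{r_i}$ by Proposition~\ref{count}.\qedhere
\end{enumerate}
\end{proof}

The following examples show that the algebra $A$, even together with its exact basis of orbit sums, does not determine $r_1$ for any prime and does not determine $r_2$ for $p=2$. They arise from the principal blocks of the groups $Z\rtimes E$. The groups which we compare have different orders, so they are not counterexamples to Question~\ref{que}.

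\begin{Ex}
Let $Z$ be the additive group of $\FF_{p^r}$ where $r\ge1$, and let $E:=\FF_{p^r}^\times$. The orbit sums are $1$ and $Z^+-1$, and $(Z^+)^2=0$. Hence the multiplication table of $A$ does not depend on $r=r_1$.
\end{Ex}

\begin{Ex}
Let $p=2$ and $q=2^r$. Let $W$ be the Galois ring of characteristic $4$ with residue field $\FF_q$, and let $Z\cong C_4^r$ be its additive group. The Teichmüller lifts $\hat\xi\in W$ of the elements $\xi\in\FF_q$ satisfy
\[\hat\xi+\hat\eta=\widehat{\xi+\eta}+2\widehat{\sqrt{\xi\eta}}.\]
The group $E_0:=\{\hat\xi:\xi\ne0\}$ acts on $Z$ by multiplication. Its orbits are $\{0\}$, $2W\setminus\{0\}$ and the sets $E_0(1+2\hat t)$ with $t\in\FF_q$. We denote the orbit sums by $1$, $u$ and $a_t$, and we put $s:=Z^+=1+u+\sum_ta_t$. From $u+1=(2W)^+$ we get
\[u^2=1,\qquad ua_t=a_t+s+u+1.\]

Let $t,t'\in\FF_q$. Put $\delta:=1$ if $t+t'=1$, and $\delta:=0$ otherwise. The element $\hat\xi(1+2\hat t)+\hat\eta(1+2\hat{t'})$ lies in $2W$ if and only if $\xi=\eta$, and then it equals $2\hat\xi(1+\hat t+\hat{t'})$. So $1$ and $u$ occur in $a_ta_{t'}$ with coefficients $\delta$ and $1+\delta$ respectively. The same element equals $1+2\hat k$ if and only if $\xi=v^2$ and $\eta=1+v^2$, where $v\in\FF_q\setminus\{0,1\}$ satisfies
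\[(1+t+t')v^2+v=k+t'.\]
The number of solutions of this equation in $\FF_q$ is congruent to $\delta$ modulo $2$. Moreover, $v=0$ is a solution if and only if $k=t'$, and $v=1$ is a solution if and only if $k=t$. Altogether,
\[a_ta_{t'}=a_t+a_{t'}+u+\delta s.\]

Now let $\Gamma$ be a group of ring automorphisms of $W$ of odd order, and let $E:=E_0\rtimes\Gamma$. The orbit sums of $E$ are $1$, $u$ and $a_\Delta:=\sum_{t\in\Delta}a_t$, where $\Delta$ is a $\Gamma$-orbit on $\FF_q$. Since $|\Delta|$ is odd, we have $\Delta+1\ne\Delta$ and
\[ua_\Delta=a_\Delta+s+u+1,\qquad
a_\Delta a_{\Delta'}=\begin{cases}a_\Delta+a_{\Delta'}+u+s&\text{if }\Delta'=\Delta+1,\\a_\Delta+a_{\Delta'}+u&\text{otherwise.}\end{cases}\]
Up to relabeling, the multiplication table of $A$ therefore depends only on the number of $\Gamma$-orbits on $\FF_q$. This number is $4$ both for $(r,|\Gamma|)=(2,1)$ and for $(r,|\Gamma|)=(3,3)$. Hence $A$ does not distinguish $C_4^2$ with $E\cong C_3$ from $C_4^3$ with $E\cong C_7\rtimes C_3$.
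\end{Ex}

Thus the term $\min\{r_1,1\}$ in \eqref{inv}, and for $p=2$ also the term $\min\{r_2,2\}$, cannot be improved without using further information from $X(G)$. For odd $p$ we do not know whether $A$ and its orbit sums determine $r_2$.

\end{document}
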